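\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

\begin{document}

\title[Trivialising families of real curves]{Trivialising families of real curves by arc length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Joi\c ta and Tib\u ar characterised the bifurcation values of algebraic families of nonsingular real curves with several parameters. We give a short proof of their theorem which uses no earlier result on bifurcation values and applies to smooth families as well.
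\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $F$ be an algebraic map from a nonsingular real algebraic set to $\bR^p$. Its bifurcation set $B(F)$ consists of the points of $\bR^p$ having no neighbourhood over which $F$ is a C$^\infty$ trivial fibration. A regular value may belong to this set: for instance, the ellipses $y=x^2+t^2y^2$ open up into a parabola at $t=0$ without acquiring any singular point.

For functions on a surface, the regular values lying in $B(F)$ were determined by Tib\u ar and Zaharia \cite{TZ}; other criteria appear in \cite{CP}, \cite{HN}. Joi\c ta and Tib\u ar \cite{JT1} then treated families of curves with any number of parameters, by a proof which builds on \cite{TZ}.

The purpose of this note is to prove their theorem directly. We write down a candidate for the trivialisation before making any assumption at infinity, by moving the compact components with a flow and following the other components by arc length. This map is always a local diffeomorphism. The hypotheses are needed only to check that it is bijective, which comes down to counting components. The terms ``vanishing'' and ``splitting'' are recalled in Definitions \ref{d:vanish} and \ref{d:split}.

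\begin{theorem}[{\cite[Theorem 1.1]{JT1}}]\label{t:main}
Consider an algebraic map $F:X\to\bR^{n-1}$, where $X\subset\bR^m$ is a nonsingular irreducible real algebraic set of dimension $n\ge 3$, and write $X_t:=F^{-1}(t)$. For a point $a$ in the interior of $\im F\setminus\overline{F(\Sing F)}$, we have $a\notin B(F)$ if and only if:
\begin{enumerate}
\item[(a)] the function $t\mapsto\chi(X_t)$ is constant near $a$, and
\item[(b)] no vanishing at infinity occurs at $a$.
\end{enumerate}
Likewise, $a\notin B(F)$ if and only if:
\begin{enumerate}
\item[(a$'$)] the Betti numbers of $X_t$ are constant for $t$ near $a$, and
\item[(b$'$)] no splitting at infinity occurs at $a$.
\end{enumerate}
\end{theorem}

Besides the inverse function theorem and the basic properties of flows, we use two classical facts. A real algebraic set has finitely many connected components \cite[\S 2.4]{BCR}, and a connected smooth $1$-manifold without boundary is diffeomorphic to $S^1$ or to $\bR$ \cite[Appendix]{Mi}. We accordingly call the components of a regular fibre \emph{circles} and \emph{lines}, so that
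\[ \chi(X_t)=\#\{\text{lines of } X_t\}. \]

The proof occupies \S\ref{s:nv} and \S\ref{ss:second}. We first explain in \S\ref{s:earlier} how it relates to earlier arguments; none of the results quoted there is used afterwards.

\section{Earlier proofs and related results}\label{s:earlier}

\subsection{Reduction to one parameter}
The main theorem of \cite{TZ} says that \emph{a regular value of an algebraic function on a nonsingular real surface lies outside the bifurcation set exactly when {\rm (a)} and {\rm (b)} hold}. In \cite{JT1} the map $F$ is restricted to the preimage of each straight line through $a$. The finiteness theorem for atypical values and the theorem of \cite{TZ} then show that the numbers of circles and of lines are constant. Next, the circles are removed one at a time, and the lines are sorted into families, which are shown to be disjoint and open. Finally, each family is trivialised by \cite[Proposition 2.7]{TZ}.

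The proof below needs none of these three auxiliary results, and it recovers the case of one parameter (Theorem \ref{t:smooth}).

\subsection{Submersions whose fibres are lines}
The last result just mentioned belongs to a circle of ideas going back to Palmeira \cite{Pa}. In the general form due to Meigniez \cite[Corollary 31]{Me}, \emph{a surjective submersion whose fibres are all diffeomorphic to $\bR^k$ is locally trivial}. For $k=1$, the standard device is to flow along the fibres starting from a section. We claim no novelty for this device, nor for Ehresmann's way of moving a compact set by lifted vector fields \cite{Eh}. The simplification comes from applying them \emph{before} knowing that the nearby components are lines, that they are distinct, or that they fill the fibre. The openness of the resulting map then replaces the separate study of the families of components.

\subsection{Counting components}
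Sending each component of $X_a$ to a nearby component of $X_t$ is an idea of \cite[\S\S 3.4 and 4.1]{JT1}, and our use of (b$'$) is the one made there. In their later work on complex curves, Joi\c ta and Tib\u ar \cite[\S 5]{JT2} deduce from non-vanishing that this correspondence is onto, and from the Euler characteristic that it is one-to-one. Our count follows the same pattern. Their trivialisation in the complex case rests on theorems of Ilyashenko and Meigniez. For real fibres of higher dimension, see the work of Ishikawa and Nguyen \cite{IN1}, \cite{IN2}.

\section{The non-vanishing condition}\label{s:nv}

\subsection{Non-vanishing at infinity}
Let $X$, $F$ and $a$ be as in Theorem \ref{t:main}. We denote by $D$ an open ball centred at $a$ and contained in $\im F\setminus\overline{F(\Sing F)}$, which we shrink when necessary. Thus $F$ is a submersion on $F^{-1}(D)$, and for $t\in D$ the fibre $X_t$ is a smooth curve, closed in $\bR^m$. Set
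\[ \mu(t):=\max_{Y}\ \inf_{x\in Y}\|x\|, \]
where $Y$ runs over the components of $X_t$.

\begin{definition}[\cite{JT1}]\label{d:vanish}
\emph{Vanishing at infinity} occurs at $a$ if $\mu(t_k)\to\infty$ for some sequence $t_k\to a$.
\end{definition}

In other words, condition (b) asks that $\mu$ be bounded near $a$.

\subsection{Proof of Theorem \ref{t:main}, first part}\label{ss:first}
Suppose that $a\notin B(F)$. For $D$ small there is a diffeomorphism $\Theta:D\times X_a\to F^{-1}(D)$ with $F(\Theta(t,x))=t$ and $\Theta(a,x)=x$. This gives (a) and (a$'$). If $x_1,\dots,x_r$ are points chosen one in each component of $X_a$, then $\mu(t)\le\max_j\|\Theta(t,x_j)\|$, which gives (b).

For the converse we use the following statement, proved in \S\ref{ss:compact} and \S\ref{ss:line}. It assumes none of the four conditions of the theorem.

\begin{proposition}\label{p:phi}
For $D$ small enough, there are maps $\Phi_t:X_a\to X_t$, $t\in D$, with $\Phi_a=\id$, such that:
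\begin{enumerate}
\item[(i)] the map $\Phi:D\times X_a\to F^{-1}(D)$, $(t,x)\mapsto\Phi_t(x)$, is a local diffeomorphism;
\item[(ii)] $\Phi_t$ maps each component of $X_a$ onto a component of $X_t$;
\item[(iii)] $\Phi_t$ is injective on the union of the circles of $X_a$, and on each line of $X_a$ whose image is a line.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l:count}
If {\rm (a)} holds and $\Phi_t$ is surjective for all $t$ near $a$, then $a\notin B(F)$.
\end{lemma}

\begin{proof}
Shrink $D$ so that $\Phi_t$ is surjective and $\chi(X_t)=\chi(X_a)$ for all $t\in D$. By (ii), each line of $X_t$ is the image of a component of $X_a$, and this component is a line since it cannot be compact. The two fibres have the same finite number of lines. Hence $\Phi_t$ sends the lines of $X_a$ onto pairwise distinct lines. As it sends circles onto circles, (iii) shows that $\Phi_t$ is injective. So $\Phi$ is a bijective local diffeomorphism, and it trivialises $F$ over $D$.
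\end{proof}

Now assume (a) and (b), and choose $R$ such that $\mu(t)<R$ for $t$ near $a$. The image $U$ of $\Phi$ is open in $X$ by (i), and it contains $X_a$. Therefore
\[ K:=\{x\in X\setminus U \mid \|x\|\le R\} \]
is compact and $a\notin F(K)$. It follows that $X_t\cap K=\emptyset$ for $t$ near $a$. For such $t$, each component of $X_t$ contains a point of norm at most $R$, and this point must lie in $U\cap X_t=\Phi_t(X_a)$. By (ii), the whole component lies in $\Phi_t(X_a)$. Thus $\Phi_t$ is surjective, and Lemma \ref{l:count} gives $a\notin B(F)$. \fin

\subsection{Compact components}\label{ss:compact}
We turn to the proof of Proposition \ref{p:phi}. Lift the coordinate vector fields of $\bR^{n-1}$ to vector fields on $F^{-1}(D)$ orthogonal to the fibres, and let $\varphi^1,\dots,\varphi^{n-1}$ be their local flows. Put
\[ h_t:=\varphi^1_{t_1-a_1}\circ\dots\circ\varphi^{n-1}_{t_{n-1}-a_{n-1}}. \]
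Let $V\subset X_a$ consist of all the circles, together with one relatively compact open arc in each line. Since $\overline V$ is compact, we may shrink $D$ so that $h_t$ is defined on $V$ for all $t\in D$. Being a composition of flows, $h_t:V\to X_t$ is an injective immersion. It depends smoothly on $t$, and $h_a$ is the inclusion.

On the circles of $X_a$ we define $\Phi_t:=h_t$. The image of a circle is connected, compact and open in $X_t$, so it is a component. This proves (ii) and (iii) for the circles.

\subsection{Line components}\label{ss:line}
We recall how the fibres are parametrised by arc length. Let $T$ be the set of pairs $(x,v)$, where $x\in F^{-1}(D)$ and $v$ is a unit vector tangent to the fibre at $x$. It is a smooth double cover of $F^{-1}(D)$, so it carries a unique smooth vector field whose value at $(x,v)$ projects to $v$. The trajectories of this field are the curves $(\gamma,\gamma')$, where $\gamma$ is a unit speed curve in a fibre. In bounded time $\gamma$ stays in a bounded part of its fibre, which is closed in $\bR^m$, so the trajectory stays in a compact subset of $T$. The field is therefore complete, and we obtain unit speed curves
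\[ \gamma_{x,v}:\bR\to X_{F(x)},\qquad \gamma_{x,v}(0)=x,\quad \gamma_{x,v}'(0)=v, \]
with $\gamma_{x,v}(s)$ smooth in $(x,v,s)$.

The images of these curves are connected and open in their fibres. Two images which meet coincide, since a trajectory through a given point is unique up to reversal. Hence \emph{the image of $\gamma_{x,v}$ is the component of the fibre through $x$}. Moreover, \emph{if this component is a line, then $\gamma_{x,v}$ is a diffeomorphism onto it}, because an immersion $\bR\to\bR$ is strictly monotone.

For each line $L$ of $X_a$, choose $p\in L\cap V$ and a unit vector $u$ tangent to $L$ at $p$. Put $p_t:=h_t(p)$ and $u_t:=dh_t(u)/\|dh_t(u)\|$, and define $\Phi_t$ on $L$ by
\[ \Phi_t\bigl(\gamma_{p,u}(s)\bigr):=\gamma_{p_t,u_t}(s),\qquad s\in\bR. \]
The two statements in italics show that this is well defined, and they give (ii) and (iii) for $L$.

The map $\Phi$ is now defined and smooth on $D\times X_a$, and $\Phi_a=\id$. Since $F(\Phi(t,x))=t$ and each $\Phi_t$ is an immersion, the differential of $\Phi$ is injective. The source and the target both have dimension $n$, so (i) follows from the inverse function theorem. This proves Proposition \ref{p:phi}. \fin

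\section{The non-splitting condition}\label{s:ns}

For a sequence of subsets $Y_k\subset\bR^m$, let $\lim Y_k$ denote the set of limits of all convergent sequences $y_i\in Y_{k_i}$ with $k_i\to\infty$.

\begin{definition}[\cite{JT1}]\label{d:split}
Given points $q_k\in X$ converging to a point of $X_a$, let $Y_k$ be the component through $q_k$ of the fibre over $F(q_k)$. We say that \emph{no splitting at infinity} occurs at $a$ if $\lim Y_k$ is connected for every such sequence. We speak of \emph{strong non-splitting} if, in addition, $\lim Y_k$ is compact whenever all the $Y_k$ are compact.
\end{definition}

Note that $\lim Y_k\subset X_a$, since $X$ is closed and $F$ is continuous.

\subsection{Proof of Theorem \ref{t:main}, second part}\label{ss:second}
Suppose that $a\notin B(F)$, and let $\Theta$ be as in \S\ref{ss:first}, where (a$'$) was already noted. Take $q_k\to q\in X_a$ and $Y_k$ as in Definition \ref{d:split}, and let $C$ be the component of $X_a$ containing $q$. The set $\Theta(D\times C)$ is a neighbourhood of $q$, so $Y_k=\Theta(\{F(q_k)\}\times C)$ for large $k$. Since $\Theta$ is a homeomorphism and $C$ is closed, $\lim Y_k=C$. This gives (b$'$).

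Conversely, assume (a$'$) and (b$'$). We claim that, for $t$ near $a$, distinct components of $X_a$ have distinct images by $\Phi_t$. Otherwise, the components being finite in number, there are two of them, $C\ne C'$, and a sequence $t_k\to a$ such that
\[ Y_k:=\Phi_{t_k}(C)=\Phi_{t_k}(C'). \]
Choose $x\in C$ and $x'\in C'$. The component $Y_k$ contains the points $q_k:=\Phi_{t_k}(x)$ and $\Phi_{t_k}(x')$, which tend to $x$ and $x'$ respectively. So the subset $\lim Y_k$ of $X_a$ meets both $C$ and $C'$, contrary to (b$'$).

By (a$'$), the fibres $X_a$ and $X_t$ have the same number of components for $t$ near $a$. The claim and (ii) then show that $\Phi_t$ is surjective. Since (a$'$) implies (a), Lemma \ref{l:count} gives $a\notin B(F)$. This completes the proof of Theorem \ref{t:main}. \fin

\begin{remark}
Even when (b) and (b$'$) both hold, $\Phi_t$ may fail to be injective. Take $X=\{y=x^2+(t_1^2+t_2^2)y^2\}\subset\bR^4$, $F=(t_1,t_2)$ and $a=0$. For $t\ne0$, the map $\Phi_t$ winds the parabola $X_0$ infinitely many times around the ellipse $X_t$. Strong non-splitting excludes precisely such winding, and we recover the corollary of \cite[\S 4]{JT1}.
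\end{remark}

\begin{corollary}
In the setting of Theorem \ref{t:main}, we have $a\notin B(F)$ if and only if {\rm (b)} and strong non-splitting hold at $a$.
\end{corollary}

\begin{proof}
If $a\notin B(F)$, we have seen that (b) holds and that $\lim Y_k$ is a component diffeomorphic to $Y_k$ for large $k$. Conversely, by \S\ref{ss:first} and the claim in \S\ref{ss:second}, conditions (b) and (b$'$) imply that $\Phi_t$ induces a bijection on components for $t$ near $a$. If a line $L$ had compact images $\Phi_{t_k}(L)$ along a sequence $t_k\to a$, their limit set would contain the unbounded set $L$, contrary to strong non-splitting. So lines go to lines and circles to circles, and (a) holds. We conclude by Theorem \ref{t:main}.
\end{proof}

Algebraicity was used only to know that $X$ is a closed submanifold, that $F$ is smooth, and that the fibres have finitely many components. The inequality $n\ge3$ was not used. We have therefore also proved the following.

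\begin{theorem}\label{t:smooth}
Let $X$ be a {\rm C}$^\infty$ submanifold without boundary of $\bR^m$, closed as a subset and of dimension $n\ge2$, and let $F:X\to\bR^{n-1}$ be a {\rm C}$^\infty$ map. Suppose that every $t$ near $a$ is a regular value whose fibre is non-empty and has finitely many components. Then each of the pairs of conditions {\rm (a)+(b)} and {\rm (a$'$)+(b$'$)} is equivalent to the {\rm C}$^\infty$ triviality of $F$ over some neighbourhood of $a$. \fin
\end{theorem}

\end{document}
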